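\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\jm}{j\mbox{-}\min}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\diag}{\operatorname{diag}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\title{Exact optimality of the Karhunen--Lo\`eve basis\\
for well-conditioned Gaussian vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a centered Gaussian vector in $\R^n$ with independent coordinates, and let $Y$ be its image under an orthogonal transformation. Mallat and Zeitouni conjectured that
$$\E\sum_{j=1}^k\jm_{i\le n}X_i^2\le \E\sum_{j=1}^k\jm_{i\le n}Y_i^2 .$$
We prove this inequality for all $k$ and all orthogonal transformations once $n$ is large in terms of the condition number of the covariance. We also prove it for $k=1$ in every dimension, and for polynomially decaying variances when $k\le(1-\varepsilon)n$ and $n$ is large. For arbitrary variances we obtain it with the factor $6$, and with the factor $1$ if $k$ is replaced by $k+2$ on the right. The conjecture in full generality remains open.
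\end{abstract}

\section{Introduction}

Let $X$ be a centered Gaussian vector in $\R^n$ whose coordinates are independent and have variances $\lambda_1\ge\dots\ge\lambda_n$. Let $T$ be an orthogonal transformation and $Y:=TX$. Write $\jm$ for the $j$-th smallest term of a sequence. Mallat and Zeitouni \cite{MZ} asked the following.

\smallskip
{\it Does the inequality
\begin{equation}\label{conj}
\E\sum_{j=1}^k\jm_{i\le n}X_i^2\le \E\sum_{j=1}^k\jm_{i\le n}Y_i^2
\end{equation}
hold for all $k<n$?}
\smallskip

Denote the two sides by $\cE_k(X)$ and $\cE_k(Y)$, and put $m:=n-k$. These are the mean square errors made when only the $m$ largest coefficients of a Gaussian signal are kept, in its Karhunen--Lo\`eve basis and in another orthonormal basis respectively (see \cite[Chapter~9]{M}). The energy that is kept equals $\cR_m(Y):=\E|Y|^2-\cE_k(Y)$, so \eqref{conj} also reads $\cR_m(Y)\le\cR_m(X)$.

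The case $m=1$ was settled in \cite{MZ}. The argument there replaces the coordinates of $Y$ by independent ones with the same variances, and an example of van Handel, recorded in \cite{MZ}, shows that this step fails for $n=3$, $k=1$. Litvak and Tikhomirov \cite{LT} proved that $\cE_k(X)\le C\,\cE_k(Y)$ with a universal constant; their proof gives a value of $C$ above $10^4$. Recently Gao, Ji and Liu \cite{GJL} showed that $\cR_m(Y)\le(1+O(m^{-1/2}))\cR_m(X)$. For related extremal problems on Gaussian minima see \cite{GLSW,Ku}.

Our main result gives the conjectured constant $1$, with no assumption on $T$.

\begin{theo}\label{exact}
Let $1\le k<n$, $m=n-k$, $\lambda_n>0$, $K\ge1$ and $\varepsilon\in(0,1)$. Inequality \eqref{conj} holds for every orthogonal $T$ in each of the following cases:
\begin{itemize}
\item[(i)] $k-1\le\frac1{80}\sum_{i=1}^n\sqrt{\lambda_n/\lambda_i}$;
\item[(ii)] $m\ge\varepsilon n$, $\lambda_{\lceil m/2\rceil}\le K\lambda_n$ and $n\ge n_0(\varepsilon,K)$;
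\item[(iii)] $\lambda_1\le K\lambda_n$ and $n\ge n_0(K)$.
\end{itemize}
\end{theo}

There is no restriction on $k$ in (iii). Case (i) contains $k=1$, so together with \cite{MZ} it settles the conjecture for $n\le3$. Case (ii) applies to $\lambda_i=i^{-a}$ for each fixed $a>0$.

For arbitrary variances we do not reach \eqref{conj}, but we improve the bounds of both \cite{LT} and \cite{GJL}.

\begin{theo}\label{general}
For all $\lambda_1\ge\dots\ge\lambda_n\ge0$, all orthogonal $T$ and $1\le k<n$,
$$\cE_k(X)\le6\,\cE_k(Y)\qquad\text{and}\qquad \cR_m(Y)\le\Big(1+\frac2m\Big)\cR_m(X).$$
Moreover, $\cE_k(X)\le\cE_{k+2}(Y)$ if $k\le n-2$.
\end{theo}

Thus the Karhunen--Lo\`eve basis with two extra coefficients is at least as good as any orthonormal basis. The factor $6$ comes from the following sharp form of the comparison theorem of \cite{LT}. The case $k=1$ is due to Gordon, Litvak, Sch\"utt and Werner \cite{GLSW}.

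\begin{theo}\label{comparison}
Let $p>0$, $1\le k\le n$ and $x_1,\dots,x_n>0$. Let $\xi_i,\eta_i$, $i\le n$, be standard Gaussian variables, with the $\xi_i$ independent and the $\eta_i$ arbitrarily dependent. Then
$$\E\sum_{j=1}^k\jm_{i\le n}|x_i\xi_i|^p\le\Gamma(2+p)\,\E\sum_{j=1}^k\jm_{i\le n}|x_i\eta_i|^p .$$
For every $k$ and $p$, the constant is the best one that is valid for all $n$.
\end{theo}

The proof of Theorem~\ref{exact} also passes to independent coordinates, but it changes their variances. If $\Sigma$ is the covariance of $Y$, the new variances $s_i$ are chosen so that $s_i+\kappa$ are the Cholesky pivots of $\Sigma+\kappa I$. The three cases use $\kappa=0$, $\kappa>0$ and $\kappa<-\lambda_1$. The change of variances pays for removing the dependence, and Weyl's multiplicative inequalities then compare $(s_i)$ with $(\lambda_i)$.

Section~\ref{prelim} collects notation and known facts. Theorems~\ref{general} and~\ref{comparison} are proved in Section~\ref{sums}. Sections~\ref{pivots} and~\ref{individual} contain the two tools behind Theorem~\ref{exact}, whose proof is completed in Section~\ref{mainproof}.

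\section{Notation and preliminaries}\label{prelim}

The letters $g,g_1,g_2,\dots$ denote independent standard Gaussian variables. For $z\in[0,\infty)^n$ let $S_k(z)$ be the sum of the $k$ smallest coordinates. We write $\cE_k(\Sigma)$ and $\cR_m(\Sigma)$ for the quantities attached to a centered Gaussian vector with covariance $\Sigma$. A vector $d$ in place of $\Sigma$ stands for $\diag(d)$. In particular, \eqref{conj} says that $\cE_k(\lambda)\le\cE_k(\Sigma)$ whenever $\Sigma$ has spectrum $\lambda$.

The positive constants $c,C$ may change from line to line. They, and all $o(1)$ terms as $n\to\infty$, depend only on the parameters $K$ and $\varepsilon$.

\medskip
Put $G(u):=\PP(|g|\le u)$ and $\alpha_0:=\sqrt{2/\pi}$. The hazard rate $r:=G'/(1-G)$ is increasing, with $r(0)=\alpha_0$ and $r(u)\ge u$. Since $G\le-\log(1-G)\le ur(u)$, we have
\begin{equation}\label{gauss}
G(u)\le\alpha_0u,\qquad 1-G(u)\le e^{-\alpha_0u},\qquad G(u)(1-G(u))\le uG'(u).
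\end{equation}
The bound $r(u)\ge u$ means that $e^{t/2}\PP(g^2>t)$ is non-increasing.

Let $h(z):=\sqrt{z/2\pi}\,e^{-z/2}$ be the density of $\chi_3^2$ and $H$ its distribution function. The function $\psi_t(x):=\E\min(xg^2,t)$ satisfies
\begin{equation}\label{psi}
\psi_t'(x)=H(z),\qquad \psi_t''(x)=-zh(z)/x,\qquad\text{where } z=t/x .
\end{equation}
Directly from the formula for $h$,
\begin{equation}\label{H}
H(z)\le\tfrac23e^{z/2}zh(z)\le z^{3/2},\qquad H(az)\le a^{3/2}H(z)\quad(a\ge1).
\end{equation}

\medskip
For $z\in[0,\infty)^n$ one has
\begin{equation}\label{Sk}
S_k(z)=\int_0^\infty\big(k-|\{i:z_i\le t\}|\big)_+dt=\max_{t\ge0}\Big(\sum_{i}\min(z_i,t)-mt\Big),
\end{equation}
and the maximum is attained at the $k$-th smallest coordinate. For a random vector $\zeta\in[0,\infty)^n$ set $M(t):=\sum_i\PP(\zeta_i\le t)$ and
$$L_k[\zeta]:=\int_0^\infty(k-M(t))_+dt=\sup_{t\ge0}\Big(\sum_i\E\min(\zeta_i,t)-mt\Big).$$
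Then $\E S_k(\zeta)\ge L_k[\zeta]$. When $\zeta_i=d_ig_i^2$ we write $L_k(d)$.

By Schur's theorem the diagonal of $\Sigma$ is majorized by $\lambda$ (see \cite{MOA} for all facts on majorization). Since $\psi_t$ is concave,
\begin{equation}\label{relax}
\cE_k(\Sigma)\ge L_k(\Sigma_{11},\dots,\Sigma_{nn})\ge L_k(\lambda).
\end{equation}
After subtraction from the trace, \eqref{relax} is the threshold relaxation of Gao, Ji and Liu \cite{GJL}.

\medskip
The next lemma is a standard consequence of the lack of memory. After the $l-1$ smallest variables have been revealed, the remaining ones have total rate at least $A-(l-1)a$.

\begin{lem}\label{clocks}
Consider independent exponential variables whose rates are at most $a$ and sum to $A$. There is a coupling with independent standard exponential variables $E_l$ such that, for all $j\ge1$ with $(j-1)a<A$, the $j$-th smallest variable is at most $\sum_{l\le j}E_l/(A-(l-1)a)$. Equality holds if all rates equal $a$.
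\end{lem}

Finally, we quote a form of the Brascamp--Lieb inequality.

\begin{theo}[{\cite[Theorem~1(i)]{CDP}}]\label{BL}
Let $Z$ be a centered Gaussian vector whose covariance $\Gamma$ satisfies $\Gamma\le K\diag(\Gamma_{jj})$. Then $\E\prod_jf_j(Z_j)\le\prod_j(\E f_j(Z_j)^K)^{1/K}$ for all measurable $f_j\ge0$.
\end{theo}

\section{Bounds for sums of order statistics}\label{sums}

We prove a more general statement than Theorem~\ref{comparison}, under the $\alpha$- and $\beta$-conditions of \cite{GLSW,LT}. The splitting index $j$ below is also taken from those papers.

\begin{theo}\label{ab}
Let $p,\alpha,\beta>0$ and $0<x_1\le\dots\le x_n$. Assume that the $\xi_i$ are independent and that $\PP(|\xi_i|>v)\le e^{-\beta v}$ and $\PP(|\eta_i|\le v)\le\alpha v$ for all $v\ge0$. Then, for $k\le n$,
$$\E S_k\big((|x_i\xi_i|^p)_i\big)\le\Gamma(2+p)(\alpha/\beta)^p\,L_k\big[(|x_i\eta_i|^p)_i\big].$$
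\end{theo}

\begin{proof}
Put $b_j:=\sum_{i\ge j}1/x_i$, and let $j\le k$ be the least index with $1/x_j\le b_j/(k+1-j)$. Set
$$\ell:=k+1-j,\qquad u:=\ell/b_j,\qquad Q:=\sum_{i<j}x_i^p+\ell u^p .$$
Then $x_i\ge u$ for $i\ge j$. If $j>1$, minimality gives $(\ell+1)/x_{j-1}>1/x_{j-1}+b_j$, so $x_i<u$ for $i<j$.

For $\zeta_i=|x_i\eta_i|^p$ we have
$$k-M(v^p)\ge\sum_{i<j}(1-\alpha v/x_i)_++\ell(1-\alpha v/u).$$
Integration against $pv^{p-1}dv$ over $[0,u/\alpha]$ gives $L_k[\zeta]\ge Q/((1+p)\alpha^p)$.

For the upper bound we may replace $|\xi_i|$ by independent exponential variables of rate $\beta$. The sum of the $k$ smallest terms is at most the sum of the first $j-1$ terms and the $\ell$ smallest of the others. For $i\ge j$ the variables $|x_i\xi_i|$ have rates at most $\beta/u$, and their total rate is $\ell\beta/u$. By Lemma~\ref{clocks}, their first $\ell$ order statistics are dominated by those of $\ell$ independent exponential variables of rate $\beta/u$. Hence
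\begin{equation}\label{upper}
\E S_k\big((|x_i\xi_i|^p)_i\big)\le\Gamma(1+p)\beta^{-p}Q .\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{comparison}]
By \eqref{gauss} we may take $\alpha=\beta=\alpha_0$ in Theorem~\ref{ab}.

For sharpness, first let $k=1$ and $x_i=1$. Let $U$ be uniform on $[0,1]$, and choose symmetric $\eta_i$ such that $G(|\eta_i|)$ is the fractional part of $U+i/n$. Then $\min_iG(|\eta_i|)$ is uniform on $[0,1/n]$. As $n\to\infty$,
$$\E\min_i|\eta_i|^p\sim\frac{(\alpha_0n)^{-p}}{1+p},\qquad\E\min_i|\xi_i|^p\sim\Gamma(1+p)(\alpha_0n)^{-p}.$$
For general $k$, add $k-1$ coordinates whose weights tend to zero.
\end{proof}

\begin{lem}\label{gap}
Let $\lambda_n>0$, and let $\theta$ be the $k$-th smallest of the variables $\lambda_ig_i^2$. Then $\cE_k(\lambda)\le L_k(\lambda)+2\E\theta$. If $k\le n-2$, then also $\cE_k(\lambda)\le L_{k+2}(\lambda)$.
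\end{lem}

\begin{proof}
Let $F_i$ be the distribution function of $\lambda_ig_i^2$, so that $M=\sum_iF_i$. Fix $t$. Let $N$ be the number of indices $l$ with $\lambda_lg_l^2\le t$, and let $N_i$ be the same count with the index $i$ omitted. By independence,
$$\E(M-N)\mathbf 1_{\{N<k\}}=\sum_iF_i(1-F_i)\,\PP(N_i=k-1).$$
By \eqref{gauss}, $F_i(1-F_i)\le2tF_i'$. The sum $\sum_iF_i'\,\PP(N_i=k-1)$ is the density $f$ of $\theta$ at $t$. Therefore
$$\E(k-N)_+\le(k-M(t))\,\PP(\theta>t)+2tf(t).$$
Integrating and using \eqref{Sk}, we get
$$\cE_k(\lambda)\le\E\int_0^\theta(k-M)\,dt+2\E\theta=\E\int_0^\theta(k+2-M)\,dt .$$
Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
By continuity we may assume that $\lambda_n>0$. Theorem~\ref{ab} with $p=2$ gives $\cE_k(\lambda)\le6L_k(\lambda)$. The variable $\theta$ of Lemma~\ref{gap} is the $(m+1)$-st largest of the $\lambda_ig_i^2$, so $\E\theta\le\cR_m(\lambda)/m$. All three claims now follow from Lemma~\ref{gap} and \eqref{relax}.
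\end{proof}

\section{Cholesky pivots and majorization}\label{pivots}

Let $Y$ have covariance $\Sigma$ with spectrum $\lambda$, where $\lambda_n>0$. Denote by $\Sigma_i$ the leading $i\times i$ block of $\Sigma$, and put $w_i:=(\Sigma_{1i},\dots,\Sigma_{i-1,i})^\top$. For $\kappa\ge0$ or $\kappa<-\lambda_1$ define
\begin{equation}\label{sdef}
s_i(\kappa):=\Sigma_{ii}-w_i^\top(\Sigma_{i-1}+\kappa I)^{-1}w_i,\qquad s_1(\kappa):=\Sigma_{11}.
\end{equation}
The numbers $|s_i(\kappa)+\kappa|$ are the squared diagonal entries of the Cholesky factor of the positive definite matrix $\pm(\Sigma+\kappa I)$. By Weyl's inequalities between eigenvalues and singular values,
\begin{equation}\label{weyl}
\big(\log|s_i(\kappa)+\kappa|\big)_i\ \text{ is majorized by }\ \big(\log|\lambda_i+\kappa|\big)_i .
\end{equation}
In particular, $s_i(\kappa)\in[\lambda_n,\lambda_1]$.

Put $\sigma_i^2:=s_i(0)$. Given $Y_1,\dots,Y_{i-1}$, the variable $Y_i$ is Gaussian with variance $\sigma_i^2$, and we denote its conditional mean by $\mu_i$. The next lemma uses a triangular (Knothe--Rosenblatt) coupling.

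\begin{lem}\label{coupling}
There are variables $W_i$, distributed as $|g|$, such that $W_i$ is a function of $Y_1,\dots,Y_i$, is independent of $Y_1,\dots,Y_{i-1}$, and satisfies $\sigma_iW_i\le|Y_i|$. Consequently the $W_i$ are independent, and $\cE_k(\Sigma)\ge\cE_k(s(0))$.
\end{lem}

\begin{proof}
Let $G(W_i)$ be the value at $|Y_i|$ of the conditional distribution function of $|Y_i|$ given $Y_1,\dots,Y_{i-1}$. It is conditionally uniform on $[0,1]$. Since $\PP(|a+\sigma_ig|\le y)\le G(y/\sigma_i)$ for every $a$, we get $W_i\le|Y_i|/\sigma_i$.
\end{proof}

Let $s^*$ be the non-increasing rearrangement of $s=s(\kappa)$. By the {\it $\kappa$-path} we mean the vectors $d(u)$, $0\le u\le1$, with $d_i(u)$ between $\lambda_i$ and $s_i^*$ and
$$|d_i(u)+\kappa|=|\lambda_i+\kappa|^{1-u}|s_i^*+\kappa|^u .$$
For a vector $d$ and indices $i\ne j$, let $B=B(d,i,j)$ be the $(k-1)$-st smallest of the variables $d_lg_l^2$, $l\ne i,j$. If $k=1$ we put $B=0$.

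\begin{lem}\label{schur}
Let $1\le k<n$. Suppose that one of the inequalities below holds for all $d$ on the $\kappa$-path, all $i\ne j$ and all $x\in[\lambda_n,\lambda_1]$, where $z:=B/x$.
\begin{itemize}
\item[(a)] If $\kappa\ge0$ and $\E H(z)\le(1+\kappa/x)\,\E zh(z)$, then $\cE_k(s)\ge\cE_k(\lambda)$.
\item[(b)] If $\kappa<-\lambda_1$ and $\E(1-H(z))\le(|\kappa|/x-1)\,\E zh(z)$, then $\cR_m(s)\le\cR_m(\lambda)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\iota=0$ in case (a) and $\iota=1$ in case (b), and put $\Phi(d):=\cE_k(d)-\iota\sum_ld_l$. We must show that $\Phi(s)\ge\Phi(\lambda)$. We work in the coordinates $y=\log|x+\kappa|$, in which $\partial_y=(x+\kappa)\partial_x$.

Fix $d$ on the path and $i\ne j$. Let $A$ be the $k$-th smallest of $d_lg_l^2$, $l\ne i,j$, with $A=\infty$ if $k=n-1$. Put $p_t(x):=\PP(xg^2>t)$ and $\varphi(x):=\E\psi_B(x)-\iota x$. Split the integral in \eqref{Sk} at $B$ and $A$. Up to a term that does not depend on $d_i,d_j$, this gives
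$$\Phi(d)=\varphi(d_i)+\varphi(d_j)+\E\int_B^Ap_t(d_i)p_t(d_j)\,dt .$$
By \eqref{psi},
$$\partial_y^2\varphi=(x+\kappa)\big(\E H(z)-\iota-(1+\kappa/x)\E zh(z)\big),$$
which is non-positive in both cases by hypothesis. Next,
$$\partial_y\log p_t=\tfrac12(1+\kappa/x)\,vr(v),\qquad v=\sqrt{t/x}.$$
Both $|1+\kappa/x|$ and $vr(v)$ are non-increasing in $x$. In case (a), $1+\kappa/x>0$ and $y$ increases with $x$. In case (b), $1+\kappa/x<0$ and $y$ decreases with $x$. So $\log p_t$ is concave in $y$ in both cases. It follows that
$$(y_i-y_j)(\partial_{y_i}\Phi-\partial_{y_j}\Phi)\le0$$
at every point of the path.

In the coordinates $y$ the path is a segment joining two similarly ordered vectors. By \eqref{weyl} and summation by parts, the derivative of $\Phi$ along it is non-negative.
\end{proof}

\section{Decoupling from an individual order statistic}\label{individual}

Fix $\sigma\ge1$. For $a\in\R$ and $t\ge0$ put
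$$\Theta(a,t):=\E\big((a+\sigma g)^2-t\big)_+-\E(\sigma^2g^2-t)_+ .$$
The Laplace transform of $(\sqrt u+\sigma g)^2$ at the point $q$ is $(1+2q\sigma^2)^{-1/2}\exp(-qu/(1+2q\sigma^2))$. Differentiating in $u$ yields
$$\Theta(a,t)=\int_0^{a^2}\PP\big((\sqrt u+\sigma g)^2+\sigma^2\chi_2^2>t\big)\,du,$$
where $\chi_2^2$ is independent of $g$. The variable $\sigma^2\chi_2^2$ is exponential with mean at least $2$. Hence $\Theta(a,0)=a^2$ and
\begin{equation}\label{Theta}
\Theta(a,t')\le\Theta(a,t)\le e^{(t'-t)/2}\,\Theta(a,t')\qquad(0\le t\le t').
\end{equation}

The following theorem says that an order statistic of a well-conditioned Gaussian vector is almost independent of any one linear functional. It is essential that the error is multiplicative.

\begin{theo}\label{decouple}
Let $(Z_1,\dots,Z_{n-1},\mu)$ be a centered Gaussian vector such that the covariance of $Z=(Z_j)_{j<n}$ has spectrum in $[1,K]$. Let $1\le m<n$, and let $\tau$ be the $m$-th largest of the $Z_j^2$. If $\mu'$ is a copy of $\mu$ independent of $Z$, then
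$$\E\Theta(\mu,\tau)\le(1+o(1))\,\E\Theta(\mu',\tau),$$
where $o(1)$ depends only on $n$ and $K$.
\end{theo}

\begin{proof}
Let $N(t):=|\{j:Z_j^2>t\}|$ and $\nu(t):=\E N(t)$. Since all variances are at most $K$,
\begin{equation}\label{nu}
\nu(t+u)\le e^{-u/2K}\nu(t)\qquad(t,u\ge0).
\end{equation}
Theorem~\ref{BL} gives $\E e^{uN(t)/K}\le\exp(\nu(t)(e^u-1)/K)$ for all real $u$. So Chernoff's bounds hold with the exponent divided by $K$: for $0<\eta\le1$ and $\bar\nu\ge\nu=\nu(t)$,
\begin{equation}\label{chernoff}
\PP\big(N(t)\le(1-\eta)\nu\big)\le e^{-\eta^2\nu/2K},\qquad
\PP\big(N(t)\ge(1+\eta)\bar\nu\big)\le e^{-\eta^2\bar\nu/3K}.
\end{equation}

Define $t_*\ge0$ by $\nu(t_*)=m$, and put $Q:=\E\Theta(\mu,t_*)$. By \eqref{nu}, $t_*\le2K\log n$. By \eqref{nu} and Markov's inequality, $\tau\le t_*+2K\log2$ with probability at least $1/2$. Thus \eqref{Theta} yields
\begin{equation}\label{Q}
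Q\ge n^{-K}\E\mu^2,\qquad \E\Theta(\mu',\tau)\ge2^{-K-1}Q .
\end{equation}

We may assume that $\mu$ is a non-zero multiple of a standard Gaussian variable $\xi$. Put $v:=\E\xi Z$; then $|v|\le\sqrt K$. Let $\tilde\xi$ be a standard Gaussian variable independent of $(Z,\xi)$, and set
$$\tilde Z:=Z+(\tilde\xi-\xi)v .$$
This vector has the law of $Z$ and is independent of $\xi$. If $\tilde\tau$ is the $m$-th largest of the $\tilde Z_j^2$, then $\E\Theta(\mu,\tilde\tau)=\E\Theta(\mu',\tau)$.

Let $\delta:=n^{-1/(16K)}$ and $J:=\{j:|v_j|>\delta\}$, so that $|J|\le Kn^{1/(8K)}$. Let $\tau_J$ be the $m$-th largest of $\tilde Z_j^2$, $j\notin J$, with $\tau_J=0$ if there are fewer than $m$ such indices. We claim that for large $n$ the event
$$\Omega_1:=\{\tilde\tau-2\delta\le\tau_J\le\log^2n\}$$
has probability at least $1-n^{-c}$. The upper bound on $\tau_J$ fails with probability at most $ne^{-\log^2n/2K}$. For the lower bound we distinguish two cases.

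\smallskip
{\it Case 1: $m\le\sqrt n$.} Take $t=\frac12\log n$. All variances are at least $1$, so $\nu(t)\ge n^{2/3}$ for large $n$. By \eqref{chernoff}, $\tilde\tau>t$ with probability at least $1-e^{-cn^{2/3}}$. The probability that $\tilde Z_j^2>t$ for some $j\in J$ is at most $|J|n^{-1/(4K)}\le Kn^{-1/(8K)}$. Outside these exceptional events $\tau_J=\tilde\tau$.

\smallskip
{\it Case 2: $m>\sqrt n$.} Now $\delta^2m\ge n^{3/8}$ and $|J|=o(\delta m)$. By \eqref{nu} and \eqref{chernoff}, $\tilde\tau\le t_*+\delta$ with probability at least $1-e^{-c\delta^2m}$. If $t_*\ge\delta$, then $\nu(t_*-\delta)\ge me^{\delta/2K}$. Hence, with probability at least $1-e^{-c\delta^2m}$, at least $m+|J|$ of the $\tilde Z_j^2$ exceed $t_*-\delta$, and so $\tau_J\ge t_*-\delta$. If $t_*<\delta$, the last inequality is trivial. This proves the claim.

\smallskip
Next, let
$$\Omega_2:=\{|\xi|\le\log n,\ |\tilde\xi|\le\log n,\ \tau\ge t_*-4K\log\log n\}.$$
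If the level $t=t_*-4K\log\log n$ is positive, then $\nu(t)\ge m\log^2n$ by \eqref{nu}. Thus \eqref{chernoff} gives $\PP(\Omega_2^c)\le e^{-c\log^2n}$.

On $\Omega_1\cap\Omega_2$ we have $|Z_j-\tilde Z_j|\le2\delta\log n$ for $j\notin J$. Therefore $\sqrt\tau\ge\sqrt{\tau_J}-2\delta\log n$, and $\tau\ge\tilde\tau-6\delta\log^2n$. On $\Omega_2$ we have $\Theta(\mu,\tau)\le(\log n)^{2K}\Theta(\mu,t_*)$ by \eqref{Theta}, and $\Omega_1$ is independent of $\mu$. On $\Omega_2^c$ we use $\Theta(\mu,\tau)\le\mu^2$ and the Cauchy--Schwarz inequality. Altogether,
$$\E\Theta(\mu,\tau)\le e^{3\delta\log^2n}\,\E\Theta(\mu,\tilde\tau)+(\log n)^{2K}n^{-c}Q+\sqrt3\,\E\mu^2\,\PP(\Omega_2^c)^{1/2}.$$
By \eqref{Q}, the last two terms are $o(1)\,\E\Theta(\mu',\tau)$.
\end{proof}

\section{Proof of Theorem~\ref{exact}}\label{mainproof}

We normalize so that $\lambda_n=1$, and we keep the notation of Section~\ref{pivots}.

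\begin{proof}[Proof of (i)]
Let $s=s(0)$. By Lemma~\ref{coupling} it suffices to show that $\cE_k(s)\ge\cE_k(\lambda)$. For $k=1$ we have $B=0$, and Lemma~\ref{schur}(a) applies.

Let $q:=k-1\ge1$ and $b(d):=\sum_id_i^{-1/2}$, so that $b(\lambda)\ge80q\ge k$. For $x_i^2$ equal to the $\lambda_i$, the splitting index in Theorem~\ref{ab} is then $1$. So \eqref{upper} and \eqref{gauss} give
$$\cE_k(\lambda)\le\frac{2k^3}{\alpha_0^2b(\lambda)^2},\qquad
\cE_k(s)\ge\int_0^\infty\big(k-\alpha_0b(s)\sqrt t\big)_+dt=\frac{k^3}{3\alpha_0^2b(s)^2}.$$
If $b(s)\le b(\lambda)/\sqrt6$, we are done.

Otherwise $b(s)\ge32q$. For $d$ on the $0$-path, $\log d$ majorizes $\log s$, so $b(d)\ge32q$ as well. Fix $i\ne j$ and put $b:=\sum_{l\ne i,j}d_l^{-1/2}\ge30q$. By \eqref{gauss} and Lemma~\ref{clocks}, $\sqrt B$ is stochastically dominated by $(E_1+\dots+E_q)/(\alpha_0(b-q))$. By Markov's inequality, $\PP(\sqrt B\le v)\le\alpha_0bv/q$. Hence
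$$\E B^{5/2}\le\frac{120\,q^5}{\alpha_0^5(b-q)^5},\qquad \E B^{3/2}\ge\frac{q^3}{4\alpha_0^3b^3}.$$
Since $216\pi\rho^3\le(\rho-1)^5$ for $\rho=b/q\ge30$, we obtain $\E B^{5/2}\le\frac{10}9\E B^{3/2}$.

Now $(zh-H)'=\frac12(1-z)h$ and $(1-z)e^{-z/2}\ge1-\frac32z$ for $z\ge0$. Therefore
$$zh(z)-H(z)\ge\frac1{2\sqrt{2\pi}}\Big(\frac23z^{3/2}-\frac35z^{5/2}\Big).$$
For $z=B/x$ with $x\ge1$, the right-hand side has non-negative expectation. Lemma~\ref{schur}(a) finishes the proof.
\end{proof}

\begin{proof}[Proof of (ii)]
We have $\sum_i\lambda_i^{-1/2}\ge n/(2\sqrt K)$, so by (i) we may assume that $k\ge cn$.

Call $d\in[1,\infty)^n$ {\it regular} if at most $3m/4$ of its coordinates exceed $2K$. The vector $\lambda$ is regular. For regular $d$, the function $M(t)=\sum_l\PP(d_lg^2\le t)$ satisfies
$$(k+m/4)\,\PP(2Kg^2\le t)\le M(t)\le n\sqrt t .$$
Hence the solution $t_*=t_*(d)$ of $M(t_*)=k$ lies in an interval $[t_0,t_1]\subset(0,\infty)$ that depends only on $K$ and $\varepsilon$. Also $M'\ge cn$ on $[t_0/2,2t_1]$.

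Let $\theta$ be the $(k-1)$-st or the $k$-th smallest of the $d_lg_l^2$, with at most two indices omitted. By Chebyshev's inequality for the number of these variables below $t_*\pm\eta$, we have $\theta-t_*\to0$ in probability, uniformly in $d$. At least $m/4-1$ of the variables with $d_l\le2K$ are not smaller than $\theta$. So $\theta\le\frac Cn\sum_lg_l^2$, which is bounded in $L_4$. Thus
\begin{equation}\label{conc}
\E(\theta-t_*)^2=o(1).
\end{equation}

\smallskip
{\it Step 1: we may assume that the diagonal of $\Sigma$ is regular.} Suppose it is not, and let $t=t_*(\lambda)$. The supremum defining $L_k(\lambda)$ is attained at $t$. Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $0$ on $[0,K]$ and to $1$ on $[2K,\infty)$. By \eqref{psi}, $\psi_t-c\chi$ is concave for a small enough $c$. Schur's theorem then gives
$$\sum_i\psi_t(\Sigma_{ii})-\sum_i\psi_t(\lambda_i)\ge c\Big(\sum_i\chi(\Sigma_{ii})-\sum_i\chi(\lambda_i)\Big)\ge\frac{cm}4 .$$
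Hence $\cE_k(\Sigma)\ge L_k(\lambda)+cm/4$. On the other hand, $\cE_k(\lambda)\le L_k(\lambda)+C$ by Lemma~\ref{gap} and \eqref{conc}. So \eqref{conj} holds for large $n$.

From now on the diagonal is regular. Put $\kappa:=e^{t_1}-1$ and $s=s(\kappa)$. Since $s_i\le\Sigma_{ii}$, the vector $s$ is regular, and so is every vector on the $\kappa$-path.

\smallskip
{\it Step 2: $\cE_k(s)\ge\cE_k(\lambda)$.} Let $x\ge1$ and $z=B/x$. On the event $\{t_0/2\le B\le2t_1\}$ we have $e^{z/2}\le e^{t_1/x}\le1+\kappa/x$. There \eqref{H} gives
$$(1+\kappa/x)zh(z)-H(z)\ge\tfrac12H(z)\ge cx^{-3/2}.$$
By \eqref{conc} this event has probability $1-o(1)$. By \eqref{H} and \eqref{conc}, its complement contributes only $o(1)x^{-3/2}$ to $\E H(z)$. So Lemma~\ref{schur}(a) applies.

\smallskip
{\it Step 3: $\cE_k(\Sigma)\ge\cE_k(s)$.} Take $W_l$ from Lemma~\ref{coupling}, and let $\theta$ be the $k$-th smallest of the $s_lW_l^2$. By \eqref{Sk},
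$$\cE_k(\Sigma)-\cE_k(s)\ge\sum_i\E\big(\min(Y_i^2,\theta)-\min(s_iW_i^2,\theta)\big).$$
We show that each term is non-negative. Fix $i$ and write $\sigma=\sigma_i$. The $i$-th term equals $\E U(\theta)-\E V(\theta)$, where
\begin{align*}
U(u)&:=\min(Y_i^2,u)-\min(\sigma^2W_i^2,u),\\
V(u)&:=\min(s_iW_i^2,u)-\min(\sigma^2W_i^2,u).
\end{align*}
Both functions are non-negative and non-decreasing, because $|Y_i|\ge\sigma W_i$ and $s_i\ge\sigma^2$.

Let $\theta_-$ and $\theta_+$ be the $(k-1)$-st and $k$-th smallest of $s_lW_l^2$, $l\ne i$. Then $\theta_-\le\theta\le\theta_+$. Put $t=t_*(s)$. Since $\theta_+$ is independent of $W_i$, formulas \eqref{psi}, \eqref{H} and \eqref{conc} give
\begin{equation}\label{V}
\E V(\theta)\le\E\int_{\sigma^2}^{s_i}\psi_{\theta_+}'(x)\,dx\le(1+o(1))\int_{\sigma^2}^{s_i}\psi_t'(x)\,dx .
\end{equation}

By \eqref{conc} we can choose $t'=(1-o(1))t\le t$ with $\PP(\theta_-<t')=o(1)$. Conditioning on $Y_1,\dots,Y_{i-1}$ and $W_{i+1},\dots,W_n$, we get
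$$\E U(\theta)\ge\E\,\Delta(\mu_i)\mathbf 1_{\{\theta_-\ge t'\}},\qquad
\Delta(a):=\E\min((a+\sigma g)^2,t')-\psi_{t'}(\sigma^2).$$
For $0\le v\le\sqrt{t_1}$ the difference
$$G(v)-\PP(|a+g|\le v)=\alpha_0e^{-v^2/2}\int_0^{|a|}e^{-u^2/2}\sinh(uv)\,du$$
is comparable to $v\min(a^2,1)$. Since $\sigma\ge1$, integration over the level shows that $\Delta(a)$ is comparable to $\sigma^{-1}\min(a^2/\sigma^2,1)$. As $\mu_i$ is centered Gaussian, it follows that $(\E\Delta(\mu_i)^2)^{1/2}\le C\,\E\Delta(\mu_i)$. Also $\E\Delta(\mu_i)=\psi_{t'}(\Sigma_{ii})-\psi_{t'}(\sigma^2)$. By the Cauchy--Schwarz inequality and \eqref{H},
\begin{equation}\label{U}
\E U(\theta)\ge(1-o(1))\int_{\sigma^2}^{\Sigma_{ii}}\psi_t'(x)\,dx .
\end{equation}

It remains to compare the two integrals. We have $\Sigma+\kappa I\le(1+\kappa)\Sigma$. By \eqref{sdef} and the monotonicity of Schur complements, this implies
$$s_i-\sigma^2\le\kappa(\Sigma_{ii}-s_i),\qquad s_i\le(1+\kappa)\sigma^2 .$$
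So the interval $[s_i,\,s_i+(s_i-\sigma^2)/\kappa]$ lies in $[s_i,\Sigma_{ii}]$ and in $[\sigma^2,(2+\kappa)\sigma^2]$. On it, $\psi_t'\ge(2+\kappa)^{-3/2}\psi_t'(\sigma^2)$ by \eqref{H}. Since $\psi_t'$ is decreasing,
$$\int_{s_i}^{\Sigma_{ii}}\psi_t'(x)\,dx\ge\frac1{\kappa(2+\kappa)^{3/2}}\int_{\sigma^2}^{s_i}\psi_t'(x)\,dx .$$
Together with \eqref{V} and \eqref{U}, this gives $\E U(\theta)\ge\E V(\theta)$ for large $n$.
\end{proof}

\begin{proof}[Proof of (iii)]
By (ii) we may assume that $k\ge n/2$. We take $\kappa=-\gamma$, where $\gamma>K$ is chosen below, and put $s=s(-\gamma)$. All vectors on the $\kappa$-path lie in $[1,K]^n$.

\smallskip
{\it Step 1: $\cR_m(s)\le\cR_m(\lambda)$.} Let $d\in[1,K]^n$, $x\in[1,K]$ and $z=B/x$. A union bound over sets of $k-1$ indices gives
$$\PP(B\le10^{-3})\le2^n10^{-3(k-1)/2}\le C2^{-n}.$$
Also $B\le4K\log n$ with probability at least $1/2$, and $1-H(z)\ge e^{-z/2}$. Hence $\E(1-H(z))\ge\frac12n^{-2K}$.

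There is $c_0=c_0(K)>0$ such that $zh(z)\ge c_0(1-H(z))$ for all $z\ge10^{-3}/K$. So for large $n$,
$$\E zh(z)\ge c_0\big(\E(1-H(z))-C2^{-n}\big)\ge\tfrac{c_0}2\,\E(1-H(z)).$$
Lemma~\ref{schur}(b) applies with $\gamma:=K(1+2/c_0)$.

\smallskip
{\it Step 2: $\cR_m(\Sigma)\le\cR_m(s)$.} For $0\le i\le n$ let $\Sigma^{(i)}:=\Sigma_i\oplus\diag(s_{i+1},\dots,s_n)$. These matrices have spectra in $[1,K]$, with $\Sigma^{(n)}=\Sigma$ and $\Sigma^{(0)}=\diag(s)$. It suffices to show that $\cR_m(\Sigma^{(i)})\le\cR_m(\Sigma^{(i-1)})$ for each $i$.

Consider a Gaussian vector with covariance $\Sigma^{(i)}$, and let $Z$ consist of all its coordinates except the $i$-th. The $i$-th coordinate is $\mu+\sigma_ig$, where $\mu$ is a linear function of $Z$, $g$ is independent of $Z$, and $\sigma_i\ge1$. Replacing this coordinate by $\sqrt{s_i}\,g$ produces the covariance $\Sigma^{(i-1)}$. By \eqref{sdef},
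$$\E\mu^2=\Sigma_{ii}-\sigma_i^2=w_i^\top\Sigma_{i-1}^{-1}w_i\le|w_i|^2\le\gamma(s_i-\Sigma_{ii}).$$

Let $\tau$ be the $m$-th largest squared coordinate of $Z$. Adjoining a coordinate $y$ to $Z$ increases the sum of the $m$ largest squares by $(y^2-\tau)_+$. The function $\Psi(x):=\E(xg^2-\tau)_+$ is convex and increasing. Apply Theorem~\ref{decouple} with $\sigma=\sigma_i$, taking $n$ so large that its $o(1)$ term is at most $1/\gamma$. We obtain
\begin{align*}
\E\big((\mu+\sigma_ig)^2-\tau\big)_+&=\Psi(\sigma_i^2)+\E\Theta(\mu,\tau)\\
&\le\Psi(\sigma_i^2)+(1+1/\gamma)\big(\Psi(\Sigma_{ii})-\Psi(\sigma_i^2)\big)\\
&\le\Psi\big(\Sigma_{ii}+\E\mu^2/\gamma\big)\le\Psi(s_i).
\end{align*}
This is the required inequality. The two steps give $\cR_m(\Sigma)\le\cR_m(\lambda)$, which is \eqref{conj}.
\end{proof}

\begin{rem}
In (ii) and (iii), the lower bound on the spectrum ensures that $|s_i-\Sigma_{ii}|$ is at least a fixed fraction of the variance of $\mu_i$. The dimension must be large so that the cost of decoupling falls below this fraction. We do not know how to remove either assumption, and outside the cases of Theorem~\ref{exact} and the case $m=1$ of \cite{MZ} we have only the bounds of Theorem~\ref{general}.
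\end{rem}

\end{document}
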